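\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\title{Balanced value iteration for contractions\\ in high $\ell_p$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm for maps of $\R^n$ that contract the $\ell_p$ norm by a factor $1-\gamma$. It finds the fixed point to accuracy $\varepsilon$ in time polynomial in $n$, $\log(1/\varepsilon)$, $\log(1/\gamma)$ and $\gamma^{-1/p}$. So one polynomial bound, independent of $p$, holds for all real $p\ge\log(1/\gamma)/\log(n+1)$ and for $p=\infty$. The algorithm needs only a lower bound on $p$. Polynomial algorithms were known for constant $p$, for even $p$ of polynomial size, and for $p=\infty$. The last case, which contains discounted games, extends directly only to $p$ of order at least $1/\gamma$.

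We call our method balanced value iteration. Around a given point we compute a distribution on a small box under which the residuals of the map cancel against all polynomials of low degree. This distribution reveals the correct direction in every coordinate of nearly maximal error, although the residual at a single point need not. We then pass these directions to the extremal-price search of OpenAI.
\end{abstract}

\section{Introduction}

We study \textbf{contractions} and \textbf{optimality equations}. For $1\le p\le\infty$ and $\gamma\in(0,1)$, a map $f\colon\R^n\to\R^n$ is a \emph{$(1-\gamma)$-contraction in $\ell_p$} if
$$\|f(x)-f(y)\|_p\le(1-\gamma)\|x-y\|_p\qquad\mbox{for all }x,y\in\R^n.$$
It has a unique fixed point $x^*$. Value iteration, that is, repeated application of $f$, approximates $x^*$ in a number of steps proportional to $1/\gamma$. The goal is to replace $1/\gamma$ by a polynomial in $\log(1/\gamma)$.

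\bigskip

\textbf{Motivation.} The values of a discounted game solve a system of the form
\begin{equation}\label{opt}
x_a=\mathop{\mathrm{ext}_a}\limits_{e\in E_a}\bigl(w(e)+\langle A_e,x\rangle\bigr),\qquad a=1,\ldots,n.
\end{equation}
Here each $E_a$ is a finite nonempty set and each $\mathrm{ext}_a$ is either $\max$ or $\min$. In a game the rows $A_e$ are nonnegative and have sum less than one, so the right-hand side contracts in $\ell_\infty$~\cite{shapley}. With coefficients of both signs it may contract in some other $\ell_p$ norm and not in $\ell_\infty$. We ask how much the efficient solvability of such systems depends on the norm.

\bigskip

\textbf{Algorithms for discounted games.} Strategy iteration is strongly polynomial for a fixed discount factor~\cite{hmz}. For deterministic games with an arbitrary discount factor, Kozachinskiy's polyhedral value iteration~\cite{koz} takes $2^{O(n)}$ operations. In 2026 OpenAI~\cite{openai} introduced the \emph{extremal-price search}. It solves all $\ell_\infty$-contractions in polynomial time; see also~\cite{fearnley}. Using it, Lu, Xiao and Fang~\cite{lxf} solved deterministic discounted games in strongly polynomial time.

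\bigskip

\textbf{Algorithms for $\ell_p$-contractions.} Polynomially many queries suffice for every $p$~\cite{cly,hlsw}, but the algorithms showing this are not time-efficient. For finite $p$, we know of polynomial running times in three ranges.
\begin{itemize}
\item For even integers $p$, Daskalakis, Farina and Zhang~\cite{dfz} gave an algorithm whose time is polynomial in $p$.
\item Every fixed $p$ is handled in~\cite{fixedp}; see~\cite{ellone} for $p=1$.
\item If $p\ge 2\ln(n)/\gamma$, then $f$ is also a $(1-\gamma/4)$-contraction in $\ell_\infty$, so~\cite{openai} applies.
\end{itemize}
When $\gamma$ is exponentially small, this leaves an exponentially wide interval of exponents uncovered, even among the even integers. Our main result covers all but the bottom of this interval.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with the following guarantee. It receives $n$, numbers $\gamma,\varepsilon\in\{1/2,1/4,\ldots\}$, an integer $q\ge1$, and an evaluation oracle for a map $f\colon\R^n\to\R^n$. Suppose that $f$ is a $(1-\gamma)$-contraction in $\ell_p$ for some $p\in[q,\infty]$ and that its fixed point $x^*$ lies in $[-1,1]^n$. Then the algorithm outputs $x$ with $\|x-x^*\|_\infty\le\varepsilon$, in time polynomial in
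$$n,\qquad\log(1/\varepsilon),\qquad\log(1/\gamma),\qquad\gamma^{-1/q}$$
and the length of the input. The exponent $p$ is not a part of the input.
\end{theorem}

The quantity $\gamma^{-1/q}$ is at most $n+1$ once $q\ge\log(1/\gamma)/\log(n+1)$. Thus the threshold above which all exponents are tractable drops from $O(\log(n)/\gamma)$ to $O(\log(1/\gamma))$. We record two consequences.

\begin{corollary}\label{cor:nonexp}
Let $f\colon[0,1]^n\to[0,1]^n$ be nonexpansive in $\ell_p$ for some unknown $p\in[\log(1/\varepsilon),\infty]$. Then a point $x$ with $\|f(x)-x\|_\infty\le\varepsilon$ can be found in deterministic time polynomial in $n$ and $\log(1/\varepsilon)$.
\end{corollary}

\begin{corollary}\label{cor:opt}
Consider a system \eqref{opt} with rational data, given together with a number $\gamma\in\{1/2,1/4,\ldots\}$. Suppose that for some unknown $p\in[\log(1/\gamma),\infty]$, every matrix obtained by choosing one row $A_e$, $e\in E_a$, for each $a$ has $\ell_p$ operator norm at most $1-\gamma$. Then the system can be solved exactly in deterministic polynomial time.
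\end{corollary}

\begin{remark}
These results fall short of the main open questions about the games themselves. They give no faster algorithm for discounted games, and they do not decide whether stochastic games are solvable in strongly polynomial time. Also, the bound of Theorem~\ref{thm:main} is not polynomial for constant $p$, so it complements~\cite{dfz,fixedp} and does not replace them.
\end{remark}

\subsection{Our technique}

The extremal-price search locates a hidden point from answers of the following kind. For a query $x$ it receives a sign for each coordinate. Only the coordinates of maximal error need correct signs. In $\ell_\infty$ the signs of the residual $f(x)-x$ have this property.

For finite $p$ they do not. The contraction property says only that a \emph{weighted sum} of the residuals points towards $x^*$. The weights $|x^*_s-x_s|^{p-1}$ are unknown, and the sum may be positive by a margin of order only $\gamma$. So the residual at the worst coordinate can have the wrong sign.

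We therefore replace the point $x$ by a distribution on a box around it. We call the distribution \emph{balanced} if in each coordinate the residual is almost orthogonal to all polynomials of low degree, after we discard the part that pushes outwards at the boundary. Such a distribution can be computed with the ellipsoid method.

The radius of the box is the essential choice. We take it to be of order $\log(n/\gamma)/p$ times the current error. The box is then small enough that the unknown weights are close to polynomials of logarithmic degree on it. So the weighted sum cancels, except for the boundary terms. The box is also large enough that the largest weight drops by a factor polynomial in $n/\gamma$ on the way to the boundary. So the boundary terms are too small to pay for any significant mass at points of large error. Hence most of the distribution is closer to $x^*$ than $x$ is, and this gives the required signs. Moving to such a point would gain only about a $1/p$ fraction of the error. The extremal-price search turns this into a dependence on $\log p$, and we may assume that $\log p=O(\log(n/\gamma))$.

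We use the extremal-price search as a black box. The computation of balanced distributions is an instance of the ``ellipsoid against hope'' method of Papadimitriou and Roughgarden~\cite{pr}. The idea of exploiting a polynomial description of $|t|^p$ is due to~\cite{dfz}. Our contribution is the localization to a box and the resulting sign oracle.

\section{Preliminaries}

Logarithms are binary. An \emph{evaluation oracle} for $f$ receives a rational point $x$ and an integer $i$ in unary. It returns a rational vector within $2^{-i}$ of $f(x)$ in every coordinate, of bit-length polynomial in $i$ and the length of $x$. We often use $\|v\|_\infty\le\|v\|_p\le n\|v\|_\infty$.

\subsection{Extremal-price search}

A \emph{slot} is a pair $(s,\sigma)$ with $s\in\{1,\ldots,n\}$ and $\sigma\in\{-1,1\}$. Suppose that every slot has an integer \emph{demand} $d_{s,\sigma}\in[-R,R]$. The \emph{surplus} of the slot at a point $\pi\in\Q^n$ is $d_{s,\sigma}-\sigma\pi_s$. A vector $\xi\in\{-1,1\}^n$ is a \emph{consistent answer} at $\pi$ if $\xi_s=\sigma$ for every slot $(s,\sigma)$ whose surplus at $\pi$ is maximal and nonnegative.

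\begin{theorem}[{\cite[Theorem 2]{openai}; also stated and proved in \cite[Section 3]{lxf}}]\label{thm:prices}
There is a deterministic algorithm that receives $n$ and $R$, queries points of $\Q^n$, receives answers in $\{-1,1\}^n$, and outputs a point $\pi\in\Q^n$. Its running time, including the lengths of the queries, is polynomial in $n$ and $\log(R+1)$. If all answers are consistent with some integer demands in $[-R,R]$, then $\sigma\pi_s\ge d_{s,\sigma}$ for every slot.
\end{theorem}

\subsection{Ellipsoid method}

We use the central-cut ellipsoid method in the following standard form~\cite[Theorem 3.2.1]{gls}. We are given a dimension $D$, a rational $\theta\in(0,1)$, and an oracle that, for any rational $c\in[-1,1]^D$, returns a rational linear inequality violated by $c$. After polynomially many calls, the points of $[-1,1]^D$ that satisfy all returned inequalities form a set of volume less than $\theta^D$. The time is polynomial in $D$, $\log(1/\theta)$ and the maximal bit-length of an inequality.

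\section{Balanced distributions}\label{sec:balanced}

In this section $v\colon[-1,1]^n\cap\Q^n\to[-1,1]^n\cap\Q^n$ is an arbitrary map, given by an oracle. We do not assume that it is continuous. Define the \emph{clipped field}
$$\widetilde v_s(u)=\begin{cases}0&\mbox{if $u_s=1$ and $v_s(u)>0$, or $u_s=-1$ and $v_s(u)<0$},\\ v_s(u)&\mbox{otherwise.}\end{cases}$$

Fix positive integers $M$ and $L$. For $-M\le j\le M$ and $0\le i\le L$, define functions on $[-1,1]$ by
$$\chi_j(t)=\max\{0,\,1-|Mt-j|\},\qquad\varphi_{j,i}(t)=\chi_j(t)\,(Mt-j)^i.$$
The functions $\chi_j$ sum to $1$. Each $\varphi_{j,i}$ is bounded by $1$ in absolute value and has Lipschitz constant at most $M(L+1)$. A finitely supported distribution of points $u\in[-1,1]^n\cap\Q^n$ is \emph{$(M,L)$-balanced for $v$} if
\begin{equation}\label{balanced}
\sum_{s,j,i}\bigl|\E[\widetilde v_s(u)\,\varphi_{j,i}(u_s)]\bigr|\le2^{-L}.
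\end{equation}

\subsection{Computing a balanced distribution}

\begin{lemma}\label{lem:compute}
An $(M,L)$-balanced distribution can be computed in time polynomial in $n$, $M$, $L$ and the length of the oracle's answers. All queries, and all points of the support, have dyadic coordinates of length $O(L+\log(nM))$.
\end{lemma}
\begin{proof}
Put $D=n(2M+1)(L+1)$ and $\eta=2^{-L}/3$. Let $\Phi(u)\in[-1,1]^D$ be the vector with coordinates $\widetilde v_s(u)\varphi_{j,i}(u_s)$.

First we show how, given $c\in[-1,1]^D$, to find $u$ with $\langle c,\Phi(u)\rangle\le\eta$. Write $g_s=\sum_{j,i}c_{s,j,i}\varphi_{j,i}$, so that $\langle c,\Phi(u)\rangle=\sum_s\widetilde v_s(u)g_s(u_s)$. We choose the coordinates of $u$ separately.
\begin{itemize}
\item If $g_s(1)\ge0$, take $u_s=1$. Then $\widetilde v_s(u)\le0$, and the $s$th term is at most $0$.
\item Otherwise, if $g_s(-1)\le0$, take $u_s=-1$. Then $\widetilde v_s(u)\ge0$, and again the term is at most $0$.
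\item Otherwise $g_s$ changes sign. Its Lipschitz constant is at most $DM(L+1)$. So $O(L+\log(nM))$ steps of bisection give $u_s$ with $|g_s(u_s)|\le\eta/n$, and the term is at most $\eta/n$.
\end{itemize}

Run the ellipsoid method with $\theta=\eta/D$. On a query $c$, find $u$ as above and return the inequality $\langle\,\cdot\,,\Phi(u)\rangle\ge2\eta$, which $c$ violates. (If $\Phi(u)=0$, output the point mass at $u$ and stop.) Let $U$ be the set of points $u$ produced in this run.

Suppose that some $c\in[-1,1]^D$ satisfies $\langle c,\Phi(u)\rangle\ge3\eta$ for all $u\in U$. Then every point of the cube within $\ell_\infty$-distance $\theta$ of $c$ satisfies all returned inequalities. These points have volume at least $\theta^D$, a contradiction. Hence, by the minimax theorem,
$$\min_\mu\bigl\|\E_{u\sim\mu}\Phi(u)\bigr\|_1=\max_{c\in[-1,1]^D}\ \min_{u\in U}\ \langle c,\Phi(u)\rangle<3\eta,$$
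where $\mu$ ranges over the distributions on $U$. A linear program of polynomial size finds a minimizer, and it satisfies \eqref{balanced}.
\end{proof}

\subsection{What a balanced distribution cancels}

Fix an integer $1\le k\le L$. Call a function $h\colon[-1,1]\to\R$ \emph{tame} if
\begin{equation}\label{boundary}
h(1)\le2^{-k},\qquad h(-1)\ge-2^{-k},
\end{equation}
and if for every $j\in\{-M,\ldots,M\}$ one of the following holds on the support of $\chi_j$:
\begin{itemize}
\item \textbf{\emph{(a)}} $|h|\le2^{-k}$;
\item \textbf{\emph{(b)}} $h$ agrees with a function that is holomorphic near the complex disc $|t-j/M|\le2/M$ and bounded by $2^{L-k}$ on this disc.
\end{itemize}

\begin{lemma}\label{lem:cancel}
If $h_1,\ldots,h_n$ are tame and the distribution of $u$ is $(M,L)$-balanced for $v$, then
$$\E\sum_{s=1}^nv_s(u)\,h_s(u_s)\le3n\cdot2^{-k}.$$
\end{lemma}
\begin{proof}
Fix $s$. For an index $j$ of type (a), let $Q_j=0$. For any other $j$, expand the holomorphic function from (b) in powers of $Mt-j$, and let $Q_j$ be the part of degree at most $L$. By Cauchy's estimates the $i$th coefficient has absolute value at most $2^{L-k-i}$. So the discarded terms sum to at most $2^{-k}$ when $|Mt-j|\le1$. In both cases $|h_s-Q_j|\le2^{-k}$ on the support of $\chi_j$.

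Put $g=\sum_j\chi_jQ_j$. Then $|h_s-g|\le2^{-k}$ on $[-1,1]$, and $g$ is a linear combination of the functions $\varphi_{j,i}$ with coefficients of absolute value at most $2^{L-k}$. By \eqref{balanced},
$$\E[\widetilde v_s(u)h_s(u_s)]\le2^{-k}+2^{L-k}\cdot2^{-L}=2\cdot2^{-k}.$$
Finally, $v_s(u)-\widetilde v_s(u)$ is nonzero only in two cases. Either $u_s=1$ and it lies in $(0,1]$, or $u_s=-1$ and it lies in $[-1,0)$. By \eqref{boundary}, its product with $h_s(u_s)$ is at most $2^{-k}$ in both cases. It remains to sum over $s$.
\end{proof}

\section{Halving the error}\label{sec:halving}

The main step of the algorithm is the following.

\begin{proposition}\label{prop:halve}
Let $G\colon\R^n\to\R^n$ be a $(1-\gamma)$-contraction in $\ell_p$ with fixed point $b\in[-2,2]^n$, where $2\le p<\infty$. Suppose we are given an evaluation oracle for $G$, an integer $q$ with $2\le q\le p$, and a power of two $P$ with $P\le p<2P$. Then a dyadic point $z\in[-2,2]^n$ with $\|z-b\|_\infty\le1$ can be found in time polynomial in $n$, $\log(1/\gamma)$, $\gamma^{-1/q}$ and $\log P$.
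\end{proposition}

We use the parameters
$$\kappa=\frac{\gamma}{160n},\qquad k=\left\lceil\log\frac{12n}{\kappa}\right\rceil,\qquad L=4000k.$$
Thus $k=O(\log(n/\gamma))$, and the bound in Lemma~\ref{lem:cancel} is at most $\kappa/4$. In Subsection~\ref{sub:res} we derive the only property of $G$ that we need. The cases $P<512k$ and $P\ge512k$ are treated in the two subsections after it.

\subsection{The residual inequality}\label{sub:res}

Let $\psi(t)=\mathrm{sgn}(t)|t|^{p-1}$. This function is increasing. It extends holomorphically to each of the half-planes $\mathrm{Re}\,t>0$ and $\mathrm{Re}\,t<0$, and there $|\psi(t)|=|t|^{p-1}$.

Let $\widehat G(z)$ be the oracle's approximation of $G(z)$, with error at most $\gamma/(8n)$ in each coordinate. We take it to be dyadic with $O(k)$ bits after the point. Define $r(z)=(\widehat G(z)-z)/(20n)$, with every coordinate truncated to $[-1,1]$.

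\begin{lemma}\label{lem:res}
If $\tau=\|b-z\|_\infty\le8$, then
\begin{equation}\label{res}
\sum_s\psi(b_s-z_s)\,r_s(z)\ge\kappa\,\tau^{p-1}(8\tau-1).
\end{equation}
\end{lemma}
\begin{proof}
We have $\|\widehat G(z)-z\|_\infty\le1+\|G(z)-b\|_p+\tau\le1+8n+8\le20n$, so no truncation occurs. By H\"older's inequality,
$$\sum_s\psi(b_s-z_s)(b_s-G_s(z))\le\|b-z\|_p^{p-1}\|b-G(z)\|_p\le(1-\gamma)\|b-z\|_p^p.$$
Subtracting this from $\sum_s\psi(b_s-z_s)(b_s-z_s)=\|b-z\|_p^p$, we get
$$\sum_s\psi(b_s-z_s)(G_s(z)-z_s)\ge\gamma\|b-z\|_p^p\ge\gamma\tau^p.$$
Replacing $G$ by $\widehat G$ changes the sum by at most $\gamma\tau^{p-1}/8$. Now divide by $20n$.
\end{proof}

\subsection{The case $P<512k$: one balanced distribution}

Here $p<1024k$. Put $M=6\cdot2^{\lceil k/(q-1)\rceil}$. Since $q-1\ge q/2$, this is polynomial in $n$ and $\gamma^{-1/q}$. Compute an $(M,L)$-balanced distribution for $v(u)=r(2u)$. Output a coordinatewise median of the random point $z=2u$, taking each coordinate from the support of its marginal.

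We claim that the functions $h_s(t)=\psi(b_s-2t)$ are tame. Since $|b_s|\le2$, we have $h_s(1)\le0\le h_s(-1)$. Now fix $j$.
\begin{itemize}
\item Suppose $|b_s-2j/M|>4/M$. On the disc $|t-j/M|\le2/M$, the number $b_s-2t$ stays in one open half-plane and has absolute value at most $8$. As $8^{p-1}\le2^{3072k}\le2^{L-k}$, condition (b) holds.
\item Otherwise $|b_s-2t|\le6/M\le2^{-k/(q-1)}$ on the support of $\chi_j$. As $p\ge q$, condition (a) holds.
\end{itemize}
By Lemma~\ref{lem:cancel}, the expectation of the left-hand side of \eqref{res} is at most $\kappa/4$. Here always $\tau\le4$. The right-hand side of \eqref{res} is at least $7\kappa$ when $\tau>1$, and at least $-\kappa$ otherwise. Hence
$$7\Pr[\tau>1]-1\le1/4,$$
so $\Pr[\tau>1]<1/2$. For each $s$, more than half of the mass of $z_s$ lies in $[b_s-1,b_s+1]$. Therefore the median lies there as well.

\subsection{The case $P\ge512k$: signs from balanced distributions}

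Put $\rho=32k/P$, so that $\rho\le1/16$. The next lemma is the core of the argument. The algorithm knows neither $p$ nor the error $T$ in its statement.

\begin{lemma}\label{lem:local}
Let $x\in\Q^n$, and suppose that $T=\|b-x\|_\infty$ lies in $[1/2,7]$. Let the distribution of $u$ be $(1,L)$-balanced for $v(u)=r(x+\rho u)$. Then
$$\Pr\bigl[\|b-x-\rho u\|_\infty<T-\rho/2\bigr]\ge3/4.$$
\end{lemma}
\begin{proof}
Put $N=(T-\rho/2)^{p-1}$ and $h_s(t)=\psi(b_s-x_s-\rho t)/N$. Since $T\le7$ and $p-1\ge P/2$,
\begin{equation}\label{decay}
\frac{(T-\rho)^{p-1}}{N}\le\left(1-\frac\rho{14}\right)^{p-1}\le e^{-\rho P/28}\le2^{-k}.
\end{equation}
Since $T-\rho/2\ge15/32$ and $p<2P$,
\begin{equation}\label{growth}
\frac{(T+3\rho)^{p-1}}{N}\le(1+8\rho)^{p}\le e^{512k}\le2^{L-k}.
\end{equation}

We check that each $h_s$ is tame for $M=1$. We have $b_s-x_s-\rho\le T-\rho$ and $b_s-x_s+\rho\ge-(T-\rho)$. So \eqref{boundary} follows from \eqref{decay}. There are two cases for the remaining conditions.
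\begin{itemize}
\item Suppose $|b_s-x_s|>3\rho$. Then $h_s$ extends holomorphically to a neighbourhood of the disc $|t|\le3$, which contains all three discs from the definition. By \eqref{growth}, condition (b) holds for every $j$.
\item Otherwise $|b_s-x_s-\rho t|\le4\rho\le T-\rho$ on $[-1,1]$. By \eqref{decay}, condition (a) holds for every $j$.
\end{itemize}

Let $z=x+\rho u$. By Lemma~\ref{lem:cancel}, the expectation of the left-hand side of \eqref{res} is at most $\kappa N/4$. On the other hand, $\tau=\|b-z\|_\infty$ lies in $[T-\rho,T+\rho]\subseteq[1/4,8]$, so $8\tau-1\ge1$. The right-hand side of \eqref{res} is therefore always nonnegative, and it is at least $\kappa N$ when $\tau\ge T-\rho/2$. So this event has probability at most $1/4$.
\end{proof}

Put $\Delta=\rho/4$. We run the search of Theorem~\ref{thm:prices} with $R=\lceil3/\Delta\rceil$ and answer its queries as follows.

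\medskip

\begin{algorithm}[H]
\SetAlgoLined
\KwResult{An answer $\xi\in\{-1,1\}^n$ to a query $\pi$}
$x\gets\Delta\pi$\;
\eIf{$\|x\|_\infty>5$}{
$\xi_s\gets1$ if $x_s<0$, and $\xi_s\gets-1$ otherwise\;
}{
compute a $(1,L)$-balanced distribution for $v(u)=r(x+\rho u)$\;
$\xi_s\gets1$ if $\Pr[u_s>0]>1/2$, and $\xi_s\gets-1$ otherwise\;
}
\caption{The sign oracle}\label{alg:sign}
\end{algorithm}

\begin{lemma}\label{lem:consistent}
The answers of Algorithm~\ref{alg:sign} are consistent with the demands
$$d_{s,\sigma}=\left\lfloor\frac{\sigma b_s-1/2}{\Delta}\right\rfloor\in[-R,R].$$
\end{lemma}
\begin{proof}
Let $T=\|b-x\|_\infty$. The surplus of a slot $(s,\sigma)$, multiplied by $\Delta$, lies in the interval
$$\bigl(\sigma(b_s-x_s)-1/2-\Delta,\ \ \sigma(b_s-x_s)-1/2\bigr].$$
Suppose this surplus is maximal and nonnegative. Comparing it with zero, and with the surplus of a slot at which the error $T$ is attained, we get
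$$T\ge1/2,\qquad\sigma(b_s-x_s)>T-\Delta.$$

If $\|x\|_\infty>5$, then $T>3$, so $\sigma(b_s-x_s)>2$. As $|b_s|\le2$, this gives $\sigma x_s<0$, and hence $\xi_s=\sigma$.

Otherwise $T\le7$, and Lemma~\ref{lem:local} applies. With probability at least $3/4$ we have $\sigma(b_s-x_s-\rho u_s)<T-\rho/2$. In this event $\sigma\rho u_s>\rho/2-\Delta>0$. So again $\xi_s=\sigma$.
\end{proof}

Let $\pi$ be the output of the search and $x=\Delta\pi$. By Theorem~\ref{thm:prices}, for every slot we have $\sigma x_s\ge\Delta d_{s,\sigma}>\sigma b_s-1/2-\Delta$. Hence $\|x-b\|_\infty\le3/4$. Round $x$ to the nearest multiples of $1/4$ and truncate it to $[-2,2]^n$. The result is within $1$ of $b$.

The search takes time polynomial in $n$ and $\log R=O(\log P)$. By Lemma~\ref{lem:compute}, each answer takes time polynomial in $n$, $k$ and the length of the query. This proves Proposition~\ref{prop:halve}.

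\begin{remark}\label{rem:wrong}
The time bound remains valid if $P$ is wrong or if $b\notin[-2,2]^n$. Indeed, $r$ is truncated, Lemma~\ref{lem:compute} holds for every field, and we can stop the search when it exceeds its time bound. In that event we output $0$. So the output is always a dyadic point of $[-2,2]^n$ of polynomial length.
\end{remark}

\section{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q=1$, we apply value iteration from $0$ for $O(\gamma^{-1}\log(n/\varepsilon))$ steps, with error at most $\gamma\varepsilon/(2n)$ per coordinate in each step. This is within the claimed bound. So assume $q\ge2$.

\emph{Step 1: bounding the exponent.} Let $\bar p=\lceil2n/\gamma\rceil$. If $p>\bar p$, then $\|v\|_p\le\|v\|_{\bar p}\le n^{1/\bar p}\|v\|_p$ for all $v$. So the Lipschitz constant of $f$ in $\ell_{\bar p}$ is at most
$$(1-\gamma)\,n^{1/\bar p}\le e^{-\gamma/2}\le1-\gamma/4.$$
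Replace $p$ by $\min\{p,\bar p\}$, $q$ by $\min\{q,\bar p\}$, and $\gamma$ by $\gamma/4$. Since $\gamma^{-1/\bar p}\le2$, the quantity $\gamma^{-1/q}$ grows by at most a constant factor. Now $2\le q\le p\le\bar p$, and only $O(\log(n/\gamma))$ values of $P$ are possible. We try all of them.

\medskip

\begin{algorithm}[H]
\SetAlgoLined
\KwResult{A point within $\varepsilon$ of $x^*$}
$\delta\gets\gamma\varepsilon/(4n^2)$\;
\For{every power of two $P$ with $2\le P\le\bar p$}{
$y\gets0$, $S\gets1/2$\;
\While{$2S>\delta$}{
apply Proposition~\ref{prop:halve} to $G(z)=(f(y+Sz)-y)/S$, obtaining $z$\;
$y\gets y+Sz$, $S\gets S/2$\;
}
compute $\widehat f$ with $\|\widehat f-f(y)\|_\infty\le\delta$\;
\lIf{$\|\widehat f-y\|_\infty\le(n+2)\delta$}{output $y$ and stop}
}
\caption{Balanced value iteration}\label{alg:main}
\end{algorithm}

\medskip

\emph{Step 2: some guess is accepted.} Take $P$ with $P\le p<2P$. We claim that $\|y-x^*\|_\infty\le2S$ throughout the inner loop. This holds initially. The map $G$ is a $(1-\gamma)$-contraction in $\ell_p$, and its fixed point $b=(x^*-y)/S$ lies in $[-2,2]^n$. By Proposition~\ref{prop:halve}, $\|y+Sz-x^*\|_\infty\le S$, so the claim is preserved. At the end $\|y-x^*\|_\infty\le\delta$. Then $\|f(y)-y\|_\infty\le\|f(y)-x^*\|_p+\delta\le(n+1)\delta$, and $y$ is accepted.

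\emph{Step 3: every accepted point is correct.} If $y$ is accepted, then $\|f(y)-y\|_p\le n(n+3)\delta$. Since $\|y-x^*\|_p\le\|f(y)-y\|_p+(1-\gamma)\|y-x^*\|_p$, we get
$$\|y-x^*\|_\infty\le n(n+3)\delta/\gamma\le\varepsilon.$$

\emph{Step 4: running time.} The inner loop has $O(\log(1/\delta))$ iterations. By Remark~\ref{rem:wrong}, each of them obeys the bound of Proposition~\ref{prop:halve}, whatever $P$ is. The point $y$ stays bounded and dyadic. Its length is $O(\log(1/\delta))$ per coordinate plus the maximal length of an output $z$. An evaluation of $G$ is one evaluation of $f$ with $O(\log(1/\delta))$ extra bits of precision. So the total time is as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonexp}]
We may assume $\varepsilon\le1/2$. Truncation to $[0,1]^n$ is nonexpansive in every $\ell_p$. Composing with it, we extend $f$ to $\R^n$. Let $\gamma$ be a power of two in $(\varepsilon/8,\varepsilon/4]$, and let $q=\lfloor\log(1/\varepsilon)\rfloor$. Then $\gamma^{-1/q}=O(1)$. The map $(1-\gamma)f$ is a $(1-\gamma)$-contraction in $\ell_p$, and its fixed point $x^*$ lies in $[0,1]^n$. By Theorem~\ref{thm:main}, followed by truncation, we find $x\in[0,1]^n$ with $\|x-x^*\|_\infty\le\varepsilon/(4n)$. Then
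$$\|f(x)-x\|_\infty\le\|f(x)-f(x^*)\|_p+\|f(x^*)-x^*\|_\infty+\|x^*-x\|_\infty\le\varepsilon.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Let $F$ be the right-hand side of \eqref{opt}. Along any segment, $F$ is continuous and piecewise affine, and the linear part of each piece is one of the matrices from the statement. So $F$ is a $(1-\gamma)$-contraction in $\ell_p$. Its fixed point satisfies $\|x^*\|_\infty\le n\|F(0)\|_\infty/\gamma$. After rescaling, Theorem~\ref{thm:main} applies with $q=\log(1/\gamma)$, for which $\gamma^{-1/q}=2$.

The point $x^*$ solves a system $(I-A)x=w$, where $A$ is one of these matrices and $w$ is the corresponding vector of weights. The system is nonsingular, because $A$ has norm less than one. By Cramer's rule the denominators of $x^*$ are at most some computable $B$ with polynomially many bits. We approximate $x^*$ within $1/(4B^2)$ and recover each coordinate by continued fractions.
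\end{proof}

\section{Discussion}

The factor $\gamma^{-1/p}$ has a single source, the singularity of $|t|^{p-1}$ at zero. For large $p$ the coordinates near this singularity have negligible weight. For small $p$ they do not, and we isolate them with a grid of $M$ cells. We have not obtained a bound that is polynomial uniformly over all $p\in[1,\infty]$. The exponents missing from Theorem~\ref{thm:main} and from the results quoted in the Introduction are those that are unbounded, are not even integers, and are $o(\log(1/\gamma)/\log(n+1))$.

Proposition~\ref{prop:halve} uses the map only through inequality \eqref{res}, which compares a query with the fixed point. It never compares two queries with each other. So it applies to any bounded field $r$ that satisfies \eqref{res}, continuous or not.

Finally, the argument needs the $p$th power of the norm to be a sum over coordinates. It does not extend to a general polyhedral norm, or even to the span seminorm for maps that are not monotone. We do not know polynomial algorithms in those cases.

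\end{document}
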